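\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\Khat}{\widehat{K}}
\newcommand{\Dist}{\mathcal{D}'}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\AS}{AS}
\DeclareMathOperator{\afsupp}{afsupp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Asymptotic $K$-support from the highest weight equation]
{Asymptotic $K$-support from the highest weight equation:
short proofs of theorems of Hansen--Hilgert--Keliny and Kobayashi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
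Hansen, Hilgert and Keliny proved that, up to translations, the wave front set of a
distribution on a compact connected Lie group is given by the directions in which
its Fourier coefficients fail to decay, and that the Fourier series converges in the
corresponding H\"ormander space. They deduced Kobayashi's theorem on restriction to
closed subgroups. We give elementary proofs of both theorems in full. The first
follows from one non-stationary phase estimate. The second follows, independently,
from maximizing a matrix coefficient.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The theorems}
Let $K$ be a compact connected Lie group of dimension $n$. Fix an invariant inner
product on its Lie algebra $\fk$, a maximal torus with Lie algebra $\ft$, and a closed
Weyl chamber $\ft^*_+\subset\ft^*\subset\fk^*$. We use real weights: $H\in\ft$ acts on a
vector of weight $\lambda$ by $i\lambda(H)$. This removes the factors $i$ that appear in
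\cite{HHK}. Let $\Khat\subset\ft_+^*$ be the set of highest weights. For
$\lambda\in\Khat$, let $\pi_\lambda$ be the irreducible unitary representation,
$d_\lambda$ its dimension, and $E_\lambda\subset L^2(K)$ its space of matrix
coefficients. We write $kZ$ and $k\eta$ for the adjoint and coadjoint actions. Cones do
not contain $0$, and ``closed'' means closed in the complement of $0$.

Identify $T^*K$ with $K\times\fk^*$ by left translation. The orbit of $(x,\eta)$ under
left and right translations is $K\times K\eta$. So a closed cone $S\subset\ft_+^*$
generates the closed $(K\times K)$-invariant cone
\[
\Gamma_S=K\times KS\subset T^*K\setminus0 .
\]

A distribution $u\in\Dist(K)$ has a Fourier series $\sum_\lambda u_\lambda$, where
$u_\lambda=d_\lambda\,u*\tr\pi_\lambda$ is its orthogonal projection to $E_\lambda$. Its
\emph{asymptotic Fourier support} $\afsupp(u)$ is the closed cone of all
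$\nu\in\ft_+^*\setminus0$ having no conic neighbourhood on which the $L^2$ norms
$\|u_\lambda\|$ decrease rapidly, that is, faster than every power of $|\lambda|$.
As usual, $\Dist_\Gamma(K)$ is the space of distributions with wave front set in
$\Gamma$. Its notion of convergence is recalled in Section~\ref{s:prelim}.

\begin{thm}[{\cite[Theorem 1]{HHK}}]\label{t:wf}
Let $u\in\Dist(K)$ and $A=\afsupp(u)$. Then
\[
(K\times K)\cdot\WF(u)=\Gamma_A,
\]
and the Fourier series of $u$ converges to $u$ in $\Dist_{\Gamma_A}(K)$.
\end{thm}

A unitary representation $\pi$ of $K$ is \emph{polynomially bounded} if its
multiplicities $m_K(\lambda:\pi)$ are bounded by a polynomial in $|\lambda|$. Put
$\supp_K\pi=\{\lambda: m_K(\lambda:\pi)>0\}$. The \emph{asymptotic $K$-support}
$\AS_K(\pi)$ is the set of nonzero limits $\lim\varepsilon_j\lambda_j$ with
$\lambda_j\in\supp_K\pi$ and $\varepsilon_j\to0^+$.

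\begin{thm}[{\cite{Ko98}, \cite[Theorem 2]{HHK}}]\label{t:res}
Let $M\subset K$ be a closed subgroup with Lie algebra $\fm$, and let
$\pr:\fk^*\to\fm^*$ be the restriction map, with kernel $\fm^\perp$. Let $\pi$ be a
polynomially bounded unitary representation of $K$ such that
$\AS_K(\pi)\cap K\fm^\perp=\emptyset$. Then $\pi|_M$ is polynomially bounded, and
\[
\AS_M(\pi|_M)\subset\pr\bigl(K\cdot\AS_K(\pi)\bigr).
\]
\end{thm}

The subgroup $M$ may be disconnected. In that case the highest weights of an irreducible
representation of $M$ are understood to be those of its constituents under the identity
component $M_0$. These constituents are $M$-conjugate, so their highest weights have the
same norm.

\subsection*{Known proofs}
Kashiwara and Vergne \cite{KV} proved the equality in Theorem~\ref{t:wf} for
hyperfunctions and remarked on its smooth analogue. Howe \cite[Proposition 2.3]{Ho}
proved the corresponding formula for wave front sets of representations, and Harris, He
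and \'Olafsson \cite{HHO} extended it to tempered representations of reductive groups.

The only proof I know of the whole of Theorem~\ref{t:wf}, including convergence, is that
of \cite{HHK}. It first treats series of highest weight vectors. This step reduces to
convex cones, solves for a phase function by the method of characteristics, and builds
a pseudodifferential operator from that phase. The proof then passes to central
distributions by averaging over conjugation, and to general distributions by
convolution. These two steps use the wave front calculus for pull-backs, push-forwards
and tensor products, with its continuity statements.

Kobayashi \cite{Ko98} proved Theorem~\ref{t:res} using hyperfunction characters. The
proof in \cite{HHK} restricts the distribution character to $M$ and applies
Theorem~\ref{t:wf} three times: on $K$, on $M$, and in vector-valued form to an induced
representation. Later Kobayashi \cite{Ko21} found a simpler, symplectic proof that the
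$M$-multiplicities are finite when $\pi$ comes from a $(\mathfrak g,K)$-module of finite
length, and he proved the converse in that setting. That proof uses associated
varieties, finite generation of rings of invariants, and Sjamaar's theorems on momentum
sets of affine varieties. For related results on proper moment maps see
\cite[Section 4]{Pa}, and for noncompact subgroups see \cite{Ki}.

\subsection*{What is new}
The contribution is the two proofs.

For Theorem~\ref{t:wf}, we observe that a highest weight matrix coefficient can be
integrated by parts against an \emph{arbitrary} coordinate plane wave, provided one uses
the whole Borel subalgebra at once. Schur's lemma extends the resulting estimate to all
of $E_\lambda$ (Lemma~\ref{l:key}). This one estimate gives both inclusions and the
convergence. There are no pseudodifferential operators, adapted phases or central
distributions, and no pull-back, push-forward, tensor product or convolution theorems.

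For Theorem~\ref{t:res}, we use only the vanishing of a derivative at a maximum and the
Bolzano--Weierstrass theorem, besides highest weight theory. The proof does not use
Theorem~\ref{t:wf}, distributions, or results from symplectic or algebraic geometry.

Several ingredients are old. The use of the differential equations of highest weight
vectors comes from \cite{KV} and \cite{HHK}; the latter integrates by parts along one
direction in $\ft$. Formula \eqref{e:schur} is the resolution of the identity by coherent
states \cite{Pe}. The splitting of Parseval's integral in Section~\ref{s:wf} is the usual
device for pairing distributions with disjoint wave front sets. Lemma~\ref{l:max} is a
known fact from the work of Heckman \cite{He} and Guillemin--Sternberg \cite{GS}. We prove
it directly, by a maximum argument in the spirit of \cite{GS} and of Ziegler's proof
\cite{Zi} of Kostant's convexity theorem.

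\section{Preliminaries}\label{s:prelim}

Hermitian products $(\cdot|\cdot)$ are linear in the first variable, and $dx$, $dk$
denote normalized Haar measure. Elements of $\fk_\C$ act on functions as left invariant
vector fields. Covectors are extended complex linearly to $\fk_\C$. Conjugates and real
parts in $\fk_\C$ are taken with respect to $\fk$.

\subsection*{The highest weight equation}
Let $\fb$ be the sum of $\ft_\C$ and the positive root spaces. Since
$\fb+\bar\fb=\fk_\C$, we have
\begin{equation}\label{e:re}
\re\fb=\fk .
\end{equation}
Let $v_\lambda$ be a unit highest weight vector of $\pi_\lambda$, and put
$v_{\lambda,k}=\pi_\lambda(k)v_\lambda$. Positive root vectors annihilate $v_\lambda$,
and $\lambda$ vanishes on them. Hence $d\pi_\lambda(Z)v_\lambda=i\lambda(Z)v_\lambda$ for
all $Z\in\fb$. Conjugating by $k\in K$ gives
\begin{equation}\label{e:hw}
d\pi_\lambda(Z)\,v_{\lambda,k}=i\,(k\lambda)(Z)\,v_{\lambda,k}\qquad(Z\in k\fb).
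\end{equation}
We also use that $\Khat$ lies in a lattice and that $d_\lambda$ grows polynomially, by
Weyl's dimension formula. The rest of this section is needed only for
Theorem~\ref{t:wf}.

\subsection*{Fourier series}
Let $X_1,\dots,X_n$ be an orthonormal basis of $\fk$. Each $X_j$ preserves $E_\lambda$,
and $-\sum X_j^2$ acts there by $c_\lambda=|\lambda|^2+2\langle\lambda,\rho\rangle$, where
$\rho$ is half the sum of the positive roots. So for smooth $g$,
\[
\sum_{j_1,\dots,j_s}\|X_{j_1}\cdots X_{j_s}g\|^2=\sum_\lambda c_\lambda^s\|g_\lambda\|^2 .
\]
By Sobolev's inequality, the norms
$(\sum_\lambda(1+|\lambda|)^{2s}\|g_\lambda\|^2)^{1/2}$ therefore define the topology of
$C^\infty(K)$. This and duality give two classical facts.
\begin{itemize}
\item[(F1)] If $g$ is smooth, then $\|g_\lambda\|$ decreases rapidly. Conversely, a series
$\sum f_\lambda$ with $f_\lambda\in E_\lambda$ and $\|f_\lambda\|$ rapidly decreasing
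converges absolutely in each continuous seminorm of $C^\infty(K)$.
\item[(F2)] If $u\in\Dist(K)$, then $\|u_\lambda\|$ is polynomially bounded and
$u=\sum u_\lambda$ weakly.
\end{itemize}

\subsection*{Wave front sets}
We use the standard description in \cite[Sections 8.1, 8.2]{H1}. Let $\kappa:U\to\R^n$
be a chart of $K$. For $x\in U$ and $\xi\in\R^n$, let $\xi_x\in T_x^*K=\fk^*$ be the
differential of $\xi\cdot\kappa$ at $x$. For $\chi\in C_c^\infty(U)$, a closed cone
$V\subset\R^n$ and an integer $N\ge0$, put
\[
\widehat{\chi u}(\xi)=\int\chi u\,e^{-i\xi\cdot\kappa}\,d\kappa,\qquad
p_{\chi,V,N}(u)=\sup_{\xi\in V}\,(1+|\xi|)^N|\widehat{\chi u}(\xi)|,
\]
where $d\kappa$ is Lebesgue measure in the chart. These seminorms are continuous on
$C^\infty(K)$. Say that $p=p_{\chi,V,N}$ \emph{avoids} a closed cone
$\Gamma\subset T^*K$ if $(x,\xi_x)\notin\Gamma$ for all $x\in\supp\chi$ and $\xi\in V$.
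Then $\WF(u)\subset\Gamma$ if and only if $p(u)<\infty$ for every $p$ avoiding $\Gamma$.
Convergence $u_j\to u$ in $\Dist_\Gamma(K)$ means weak convergence together with
$p(u-u_j)\to0$ for every such $p$.

\section{Proof of Theorem \ref{t:wf}}\label{s:wf}

\begin{lemma}\label{l:key}
Let $S\subset\ft_+^*$ be a closed cone, and let $p=p_{\chi,V,N}$ avoid $\Gamma_S$. For
every $r$ there is a constant $C_r$ such that
\[
p(f)\le C_r|\lambda|^{-r}\|f\|\qquad(\lambda\in S\cap\Khat,\ f\in E_\lambda).
\]
\end{lemma}

\begin{proof}
Let $\lambda\in S\cap\Khat$, $\xi\in V$, $k\in K$, and put $R=|\lambda|+|\xi|$. All
constants will be independent of $\lambda,\xi,k$. The closed cones $KS$ and
$\{\xi_x:x\in\supp\chi,\ \xi\in V\}$ are disjoint. By compactness and homogeneity there
is $c>0$ such that $|k\lambda-\xi_x|\ge cR$ for $x\in\supp\chi$.

By \eqref{e:re}, fix $Z_1,\dots,Z_n\in\fb$ with $\re Z_j=X_j$. Put
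\[
D_j=kZ_j,\qquad F(x)=e^{-i\xi\cdot\kappa(x)}\pi_\lambda(x)v_{\lambda,k},\qquad
q_j(x)=i\,(k\lambda-\xi_x)(D_j).
\]
Then $\|F(x)\|=1$, and \eqref{e:hw} gives $D_jF=q_jF$. The covector $k\lambda-\xi_x$ is
real, and the vectors $\re D_j=kX_j$ form an orthonormal basis. Hence
\[
Q:=\sum_j|q_j|^2\ge|k\lambda-\xi_x|^2\ge c^2R^2\qquad\text{on }\supp\chi .
\]
So $F=\sum_jb_jD_jF$ near $\supp\chi$, where $b_j=\bar q_j/Q$. On $\supp\chi$, the
function $q_j$ and each of its $x$-derivatives are $O(R)$. Therefore $b_j$ and each of its
$x$-derivatives are $O(R^{-1})$ there.

Write $\chi\,d\kappa=a\,dx$ with $a\in C_c^\infty(U)$, and put $La=-\sum_jD_j(b_ja)$. By
invariance of Haar measure we may integrate by parts: $\int aF\,dx=\int(La)F\,dx$. Doing
this $m$ times gives $\int aF\,dx=\int(L^ma)F\,dx=O(R^{-m})$. In other words,
\begin{equation}\label{e:T}
\|Tv_{\lambda,k}\|\le C_mR^{-m},\qquad\text{where}\quad
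T=\int\chi\,e^{-i\xi\cdot\kappa}\,\pi_\lambda\,d\kappa .
\end{equation}

The operator $d_\lambda\int_K(\,\cdot\,|v_{\lambda,k})v_{\lambda,k}\,dk$ commutes with
$\pi_\lambda$ and has trace $d_\lambda$, so it is the identity by Schur's lemma. Write
$f\in E_\lambda$ as $f(x)=\tr(B\pi_\lambda(x))$. Then
\begin{equation}\label{e:schur}
\widehat{\chi f}(\xi)=\tr(BT)=d_\lambda\int_K(BTv_{\lambda,k}|v_{\lambda,k})\,dk .
\end{equation}
Schur orthogonality gives $\|B\|\le\|B\|_{\mathrm{HS}}=d_\lambda^{1/2}\|f\|$. By
\eqref{e:T}, therefore,
\[
|\widehat{\chi f}(\xi)|\le C_m\,d_\lambda^{3/2}\,(|\lambda|+|\xi|)^{-m}\|f\| .
\]
Since $d_\lambda$ grows polynomially and nonzero weights are bounded away from $0$, the
lemma follows on taking $m$ large.
\end{proof}

\subsection*{Convergence and the inclusion $\subset$}
Let $p=p_{\chi,V,N}$ avoid $\Gamma_A$. This means that the closed cone
$K\{\xi_x:x\in\supp\chi,\ \xi\in V\}$ misses $A$. It then misses a closed conic
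neighbourhood $S$ of $A$ in $\ft_+^*\setminus0$, so $p$ avoids $\Gamma_S$. By
Lemma~\ref{l:key} and (F2), $\sum_{\lambda\in S}p(u_\lambda)<\infty$. Outside $S$ the norms
$\|u_\lambda\|$ decrease rapidly, by the definition of $A$ and compactness of the unit
sphere. So (F1) handles the remaining terms, and
\[
\sum_{\lambda\in\Khat}p(u_\lambda)<\infty .
\]
By weak convergence, $\widehat{\chi u}=\sum_\lambda\widehat{\chi u_\lambda}$ pointwise.
Thus for every finite set $I\subset\Khat$,
\[
p\Bigl(u-\sum_{\lambda\in I}u_\lambda\Bigr)\le\sum_{\lambda\notin I}p(u_\lambda).
\]
Taking $I=\emptyset$ shows that $\WF(u)\subset\Gamma_A$, and hence
$(K\times K)\cdot\WF(u)\subset\Gamma_A$. Letting $I$ exhaust $\Khat$ shows that the
Fourier series converges to $u$ in $\Dist_{\Gamma_A}(K)$, in any order.

\subsection*{The inclusion $\supset$}
Write $(K\times K)\cdot\WF(u)=K\times\Sigma$. The cone $\Sigma\subset\fk^*$ is
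$K$-invariant, and it is closed because $K$ is compact. We must show $A\subset\Sigma$.
Let $\nu\in\ft_+^*\setminus0$ lie outside $\Sigma$. Choose a closed conic neighbourhood
$S$ of $\nu$ in $\ft_+^*\setminus0$ that misses $\Sigma$. Then
$\WF(u)\cap\Gamma_S=\emptyset$.

Since these two cones are closed, every point of $K$ has a chart $\kappa:U\to\R^n$ and a
closed cone $V\subset\R^n$ with the following property: in these coordinates, over all
of $U$, the cone $V$ misses the fibres of $\Gamma_S$ and contains the fibres of $\WF(u)$
in its interior. Take a finite partition of unity subordinate to such charts, and let
$\psi\in C_c^\infty(U)$ be one of its members. Then $\widehat{\psi u}$ is polynomially
bounded, and it decreases rapidly outside $V$. Choose a real $\chi\in C_c^\infty(U)$ with
$\chi\,d\kappa=dx$ near $\supp\psi$. For $f\in C^\infty(K)$, Parseval's formula gives
\[
(\psi u|f)=(2\pi)^{-n}\Bigl(\int_V+\int_{\R^n\setminus V}\Bigr)
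\widehat{\psi u}(\xi)\,\overline{\widehat{\chi f}(\xi)}\,d\xi .
\]
For a large fixed $N$, the first term has modulus at most $C\,p_{\chi,V,N}(f)$, and this
seminorm avoids $\Gamma_S$. The second term equals $(g|f)$, where $g\in C_c^\infty(U)$ is
defined, independently of $f$, by
\[
g\,dx=(2\pi)^{-n}\Bigl(\int_{\R^n\setminus V}\widehat{\psi u}(\xi)\,
e^{i\xi\cdot\kappa}\,d\xi\Bigr)\chi\,d\kappa .
\]
Now take $f=u_\lambda$ with $\lambda\in S\cap\Khat$. Apply Lemma~\ref{l:key} to the first
term. For the second, use $|(g|u_\lambda)|\le\|g_\lambda\|\,\|u_\lambda\|$ and (F1). Both
terms are $O(|\lambda|^{-r})\|u_\lambda\|$ for every $r$. Summing over the partition of
unity, we get
\[
\|u_\lambda\|^2=(u|u_\lambda)\le C_r|\lambda|^{-r}\|u_\lambda\|\qquad(\lambda\in S\cap\Khat).
\]
So $\|u_\lambda\|$ decreases rapidly on $S$, and $\nu\notin A$. This proves
Theorem~\ref{t:wf}. \qed

\section{Proof of Theorem \ref{t:res}}\label{s:res}

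We may assume that $M$ is connected. Indeed $\AS_M(\pi|_M)=\AS_{M_0}(\pi|_{M_0})$, and
$m_M(\tau:\pi|_M)\le m_{M_0}(\mu:\pi|_{M_0})$ whenever $\mu$ is a highest weight of the
irreducible representation $\tau$ of $M$. Choose any maximal torus and positive system
for $M$, with Borel subalgebra $\fb_M\subset\fm_\C$. As for $K$, we regard highest weights
of $M$ as elements of $\fm^*$.

\begin{lemma}\label{l:max}
If the irreducible representation of $M$ with highest weight $\mu$ occurs in
$\pi_\lambda|_M$, then $\mu=\pr(k\lambda)$ for some $k\in K$.
\end{lemma}

\begin{proof}
Let $w\ne0$ be an $M$-highest weight vector of weight $\mu$ in $\pi_\lambda$. Choose
$k\in K$ maximizing $|(v_{\lambda,k}|w)|$, and put $v=v_{\lambda,k}$. Since $\pi_\lambda$
is irreducible, $(v|w)\ne0$. Define a linear form $\eta$ on $\fk_\C$ by
\[
(d\pi_\lambda(Z)v|w)=i\,\eta(Z)\,(v|w).
\]
For $X\in\fk$, the function $t\mapsto|(\pi_\lambda(\exp tX)v|w)|^2$ has a maximum at
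$t=0$. Its derivative there is $2\re(i\eta(X))\,|(v|w)|^2$. Hence $\eta$ is real on $\fk$.

By \eqref{e:hw}, $\eta$ and $k\lambda$ agree on $k\fb$. Taking real parts and using
\eqref{e:re}, we get $\eta=k\lambda$. For $Z\in\fb_M$, unitarity and the highest weight
equation for $w$ give
\[
(d\pi_\lambda(\bar Z)v|w)=-(v|d\pi_\lambda(Z)w)=-(v|i\mu(Z)w)=i\,\mu(\bar Z)\,(v|w).
\]
So $\eta(\bar Z)=\mu(\bar Z)$. Taking real parts and using \eqref{e:re} for $M$, we get
$\pr\eta=\mu$.
\end{proof}

The hypothesis of Theorem~\ref{t:res} gives a constant $C$ such that
\begin{equation}\label{e:proper}
|\lambda|\le C\bigl(1+|\pr(k\lambda)|\bigr)\qquad(\lambda\in\supp_K\pi,\ k\in K).
\end{equation}
Otherwise there are $\lambda_j\in\supp_K\pi$ and $k_j\in K$ with
$|\lambda_j|>j(1+|\pr(k_j\lambda_j)|)$. Along a subsequence, $k_j\to k$ and
$\lambda_j/|\lambda_j|\to\nu\in\AS_K(\pi)$. Then $\pr(k\nu)=0$, so $\nu\in K\fm^\perp$, a
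contradiction.

By Lemma~\ref{l:max} and \eqref{e:proper}, a constituent $\pi_\lambda$ of $\pi$ can contain
the $M$-type $\mu$ only if $|\lambda|\le C(1+|\mu|)$. Therefore
\[
m_M(\mu:\pi|_M)=\sum_\lambda m_K(\lambda:\pi)\,m_M(\mu:\pi_\lambda|_M)
\le\sum_{|\lambda|\le C(1+|\mu|)}m_K(\lambda:\pi)\,d_\lambda .
\]
The right side is polynomially bounded in $|\mu|$, which is the first assertion.

Finally let $\zeta=\lim\varepsilon_j\mu_j\neq0$, with $\mu_j\in\supp_M(\pi|_M)$ and
$\varepsilon_j\to0^+$. By Lemma~\ref{l:max}, $\mu_j=\pr(k_j\lambda_j)$ for some $k_j\in K$
and $\lambda_j\in\supp_K\pi$. By \eqref{e:proper}, the sequence $\varepsilon_j\lambda_j$ is
bounded. Along a subsequence, $k_j\to k$ and $\varepsilon_j\lambda_j\to\nu$. Then
$\zeta=\pr(k\nu)$. In particular $\nu\ne0$, so $\nu\in\AS_K(\pi)$. This proves
Theorem~\ref{t:res}. \qed

\section{Two remarks}

Neither remark is used above. They complete the comparison with \cite{HHK}.

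\subsection*{The definition of convergence}
In \cite{HHK}, convergence in $\Dist_\Gamma(K)$ is stated in an equivalent form. Besides
weak convergence, one asks that for each point outside $\Gamma$ some pseudodifferential
operator $P$, elliptic at that point, satisfy $Pu_j\to Pu$ in $C^\infty(K)$. This follows
at once from the form we proved. Given $(x,\xi_x)\notin\Gamma$, choose $\chi$ with
$\chi(x)\neq0$ and $V$ with $\xi$ in its interior, so that the seminorms $p_{\chi,V,N}$
avoid $\Gamma$. Let $b$ be a symbol of order $0$, supported in $V$ and elliptic in the
direction $\xi$. Then $P=\chi\,b(D)\,\chi$ is elliptic at the given point, and
differentiation under the integral sign gives
$\|Pu\|_{C^m}\le C_m\,p_{\chi,V,m+n+1}(u)$.

\subsection*{Restriction of characters}
The proof of Theorem~\ref{t:res} in \cite{HHK} also shows that the character
$\Theta=\sum_\lambda m_K(\lambda:\pi)\tr\pi_\lambda$ restricts to the character of
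$\pi|_M$. This can be recovered just as there. We have
$\afsupp(\Theta)\subset\AS_K(\pi)$, so by Theorem~\ref{t:wf} the series converges in
$\Dist_\Gamma(K)$ for a cone $\Gamma$ that misses the conormal bundle $M\times\fm^\perp$.
On such a space, restriction to $M$ is sequentially continuous
\cite[Theorem 8.2.4]{H1}, so the series can be restricted term by term. The result is a
central distribution on $M$. Its scalar product with an irreducible character $\tr\tau$
is $\sum_\lambda m_K(\lambda:\pi)\,m_M(\tau:\pi_\lambda|_M)=m_M(\tau:\pi|_M)$, as required.

\end{document}
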